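# A short proof that convergence is modular in infinitary rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahrs proved that convergence and strong convergence are modular for non-collapsing infinitary term rewriting systems with granular term metrics. We give a short, self-contained proof. We first replace transfinite reductions by ω-chains in a preorder. The difficulty of the theorem then lies in one lemma about subsequences of such chains, whose proof takes a few lines. Rules may be infinite, non-left-linear and infinite in number, and may have extra variables on the right.

## 1. Introduction

An infinitary term rewriting system is *convergent* if all its reductions, of any ordinal length, converge. Write $R+S$ for the disjoint union of two systems. The remaining definitions are in Section 2.

**Theorem (Kahrs [1]).** *Let $R$ and $S$ be non-collapsing systems with continuous term metrics.*

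* **(a)** *If $R$ and $S$ are convergent, every reduction of $R+S$ converges pointwise, that is, in the standard tree metric $d_\infty$. If the term metrics are granular, $R+S$ is convergent.*
* **(b)** *If $R$ and $S$ are strongly convergent and $R+S$ is convergent, then $R+S$ is strongly convergent.*
* **(c)** *If $R+S$ is convergent, or strongly convergent, then so are $R$ and $S$.*

*In particular, both properties are modular for non-collapsing systems with granular metrics.*

The provisos cannot be dropped. For non-granular metrics, a union of non-collapsing strongly convergent systems need not even be convergent [1, §7].

**Previous work.** For $d_\infty$, Simonsen [4] proved that strong convergence is modular for left-linear systems. Kahrs [2] removed left-linearity and treated convergence, and in [1] he extended the argument to other metrics. I know of no other proof of (a).

Kahrs's proof develops a theory of transfinite *focussed sequences* and their cofinal subsequences. It simulates a reduction of $R+S$ in $R$ twice, along two ordinal-indexed *predicate sequences*. It then approximates reductions by reductions of finite rank. For granular metrics it also tracks convergence rates along infinite paths.

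**What is new.** The proof below needs none of these constructions, and it uses no result of [1] or [2]. There are three changes.

1. Convergence is reduced to a property of ω-chains (Lemma 1), so the modularity argument concerns only sequences indexed by $\mathbb N$.
2. One alternation lemma (Lemma 3) replaces focussed sequences and both predicate sequences. It handles limits, and it allows a plain induction on the length of a position, with no rank approximation.
3. Granular metrics are handled by a single non-increasing natural number (Lemma 6).

As a by-product, extra variables on right-hand sides are allowed throughout. In [1], modularity of convergence for such rules is obtained only for $d_\infty$.

**Borrowed ideas.** From [1] I take the device of replacing foreign subterms by the two sides of a rule, the observation on "pseudo-collapsing" rules that opens the proof of Lemma 6, and the projection of root steps used for (b). The concatenation argument in Lemma 1 also appears there. Describing infinitary reduction by closure properties is in the spirit of [3]. For $d_\infty$, the root-step criterion in Lemma 7 goes back to Zantema [5].

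## 2. Definitions

### Terms

We consider finite and infinite trees over a signature with finite arities and an infinite set of variables. Write $t|_p$ for the subtree at position $p$, and $t(p)$ for the symbol there, with $t(p)=\bot$ if $p$ is not a position of $t$. A sequence of trees *converges pointwise* if its symbol at each $p$ is eventually constant.

A *continuous term metric* assigns to the $i$-th argument of each symbol $F$ a continuous non-decreasing map $F_i:[0,1]\to[0,1]$ that vanishes exactly at $0$. Finite trees have distance $0$ if they are equal and $1$ if their roots differ. Otherwise
$$d(F(s_1,\dots,s_n),F(t_1,\dots,t_n))=\max_i F_i(d(s_i,t_i)).$$
*Terms* are the elements of the metric completion. The metric is *granular* if each $F_i$ is either the identity (a *strict* argument, or edge) or $z\mapsto z/2$ (a *lazy* one). In $d_\infty$ all arguments are lazy.

We recall the concrete description of the completion. Let $W_{t,p}$ be the composite of the maps $F_i$ on the path to $p$, and call $W_{t,p}(1)$ the *weight* of $p$. Weights are positive, do not increase along paths, and depend only on the symbols strictly above the position. Let $P_\varepsilon(t)$ be the set of positions of weight at least $\varepsilon$.

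Consider the trees for which $P_\varepsilon(t)$ is finite for every $\varepsilon>0$. Extend $d$ to them as the largest weight of a topmost position where the two trees differ. Then
$$d(s,t)<\varepsilon \iff s\text{ agrees with }t\text{ on }P_\varepsilon(t),\tag{1}$$
and in that case $P_\varepsilon(s)=P_\varepsilon(t)$. Hence finite trees are dense, and the topology is that of pointwise convergence. Along a Cauchy sequence each labelled set $P_\varepsilon$ is eventually constant, and these sets together form a limit. So these trees are exactly the terms. We use three consequences.

* **(T1)** A sequence of terms converges iff it converges pointwise to a tree that is a term.
* **(T2)** Subtrees of terms are terms. Replacing the subterms at any set of pairwise parallel positions by terms gives a term.
* **(T3)** For a granular metric, a tree is a term iff each infinite path in it has infinitely many lazy edges.

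For (T2), note that the weight of $pq$ in $t$ is $W_{t,p}(w)$, where $w$ is the weight of $q$ in $t|_p$. This is at most the weight of $p$, and it tends to $0$ exactly when $w$ does. (T3) is König's lemma.

### Rewriting

A *system* consists of a signature, a continuous term metric and a set of rules $u\to v$. Here $u$ and $v$ are terms and $u$ is not a variable. The system is *non-collapsing* if no $v$ is a variable. A *step* has the form $C[u\sigma]\to C[v\sigma]$, and it is a *root step* if the context $C$ is empty. The system $R+S$ has the disjoint union of the two signatures, with their maps $F_i$, and the rules of both systems.

A *reduction* is an ordinal-indexed sequence of terms $(t_\beta)_{\beta<\alpha}$ with steps $t_\beta\to t_{\beta+1}$, such that $t_\lambda=\lim_{\beta<\lambda}t_\beta$ for every limit ordinal $\lambda<\alpha$. A system is *convergent* if each reduction of limit length converges. We also allow *idle* steps, which do nothing. This is harmless: by continuity a reduction is constant over any interval of idle steps, so they can be deleted.

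For a system $Q$, let $Q^I$ have a new unary symbol $I$ with $I_1=\mathrm{id}$. Its rules are $I(x)\to x$ and, for each rule $u\to v$ of $Q$, the rule $u\to I(v)$. Following [1, §5], $Q$ is *strongly convergent* if $Q^I$ is convergent. For $d_\infty$ this is the usual notion.

## 3. Chains

Call a preorder $\succeq$ on terms *limit-closed* if $t_0\succeq t$ whenever $t_0\succeq t_1\succeq\cdots$ converges to a term $t$. Intersections of limit-closed preorders are limit-closed. So there is a least one containing $\to$, which we denote by $\leadsto$. A *chain* is an ω-sequence $t_0\leadsto t_1\leadsto\cdots$.

**Lemma 1.**

1. *In any reduction, $t_\beta\leadsto t_\gamma$ whenever $\beta\le\gamma$.*
2. *A system is convergent iff all its chains converge. In that case $s\leadsto t$ iff there is a reduction from $s$ to $t$.*

*Proof.* For the first part, use induction on $\gamma$. Successors are clear. If $\gamma>\beta$ is a limit, choose $\beta=\beta_0<\beta_1<\cdots<\gamma$ with $d(t_{\beta_k},t_\gamma)\to0$. These indices need not be cofinal in $\gamma$. By induction the $t_{\beta_k}$ form a chain, so $t_\beta\leadsto t_\gamma$.

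For the second part, a divergent reduction is not Cauchy. So for some $\varepsilon>0$, each of its tails contains two terms at distance at least $\varepsilon$. Choosing such pairs one after another gives a divergent chain.

Conversely, let the system be convergent, and write $s\twoheadrightarrow t$ if there is a reduction from $s$ to $t$. Given $t_0\twoheadrightarrow t_1\twoheadrightarrow\cdots$, concatenate nonempty witnessing reductions. The result converges to some $t$, so $(t_k)$ converges to $t$ and $t_0\twoheadrightarrow t$. Thus $\twoheadrightarrow$ is a limit-closed preorder containing $\to$. By minimality and the first part it equals $\leadsto$, and hence all chains converge. ∎

From now on $R$ and $S$ are non-collapsing, and $\to$ and $\leadsto$ without subscripts refer to $R+S$. An *$R$-term* is a term over the signature of $R$.

The *type* of a term records whether its root is an $R$-symbol, an $S$-symbol or a variable. Steps preserve type, and having the same type is a limit-closed preorder. So $\leadsto$ preserves type.

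An *alien position* of a tree is a topmost position carrying an $S$-symbol, possibly the root. The subtree there is an *alien*. If $\varphi$ maps terms of type $S$ to $R$-terms, let $t^\varphi$ be the $R$-term obtained from $t$ by replacing each alien $a$ by $\varphi(a)$. For a variable $x$ and any tree $t$, let $t^x$ be the result of replacing every alien by $x$. We write $\to_R^=$ for at most one $R$-step.

**Lemma 2.**

1. *Suppose that $a\to b$ implies $\varphi(a)\to_R^=\varphi(b)$ for terms of type $S$. Then $s\to t$ implies $s^\varphi\to_R^=t^\varphi$, and root steps by $R$-rules are mapped to root steps.*
2. *If $s\leadsto t$, then $s^x\leadsto_R t^x$.*

*Proof.* A step at or below an alien position changes only that alien and preserves its type, so the hypothesis applies. Any other step is $C[u\sigma]\to C[v\sigma]$ for an $R$-rule $u\to v$, with only $R$-symbols above the hole. Its image is the step $C^\varphi[u\sigma']\to_R C^\varphi[v\sigma']$, where $\sigma'(y)=\sigma(y)^\varphi$.

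For the second part, the relation $s^x\leadsto_R t^x$ between $s$ and $t$ is a preorder, and it contains $\to$ by the first part. It is limit-closed because $t\mapsto t^x$ is pointwise continuous. ∎

## 4. The alternation lemma

In Sections 4 and 5, $R$ and $S$ are convergent.

We may assume that each has a rule whose two sides differ. If one has no such rule, add fresh constants $c,c'$ and the rule $c\to c'$. It stays convergent, because in a reduction each position changes at most once and all weights stay fixed. Part (a) for the enlarged systems implies (a) for the original ones.

Fix a rule $l\to r$ of $R$ with $l\ne r$. We use the following fact.

> **(M)** If $s'$ arises from an $R$-term $s$ by replacing $l$ by $r$ at a set of pairwise parallel positions, then $s\leadsto_R s'$.

Indeed, make the countably many replacements one at a time. They reach or converge to $s'$, by (T1) and (T2).

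Call a set $U$ of terms of type $S$ *stable* if $a\in U$ and $a\leadsto b$ imply $b\in U$. Let $t^U$ be obtained from $t$ by replacing the aliens in $U$ by $r$ and all other aliens by $l$. Define a preorder on terms by
$$s\sqsupseteq t\iff s^U\leadsto_R t^U\ \text{ for every stable }U.$$

**Lemma 3 (alternation).** *Let $t_0\sqsupseteq t_1\sqsupseteq\cdots$, let $p$ be an alien position of every $t_k$, and put $a_k=t_k|_p$. For every partition of $\mathbb N$ into two infinite sets $A$ and $B$, there is a chain $a_{k_0}\leadsto a_{k_1}\leadsto\cdots$ whose indices $k_0<k_1<\cdots$ lie alternately in $A$ and $B$.*

*Proof.* Call $i$ a *dead end* if there is no $j>i$ in the other part with $a_i\leadsto a_j$. If there are only finitely many dead ends, start beyond them and build the chain greedily.

Otherwise we may assume that the set $D$ of dead ends in $A$ is infinite. The sets
$$U_k=\{a : a_i\leadsto a\text{ for some }i\in D\text{ with }i\le k\}$$
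are stable and increasing. By the hypothesis and (M),
$$t_k^{U_k}\ \leadsto_R\ t_{k+1}^{U_k}\ \leadsto_R\ t_{k+1}^{U_{k+1}}.$$
So $(t_k^{U_k})$ is an $R$-chain. Its subterm at $p$ is $r$ for all $k\in D$. By the definition of a dead end, it is $l$ for all $k\in B$. Hence this chain diverges, contradicting Lemma 1. ∎

In particular, $(a_k)$ always has a subsequence that is a chain.

**Lemma 4.** *If $s\leadsto t$, then $s\sqsupseteq t$. Hence Lemma 3 applies to all chains of $R+S$.*

*Proof.* By Lemma 2, $\sqsupseteq$ contains $\to$. It remains to show that it is limit-closed. Let $t_0\sqsupseteq t_1\sqsupseteq\cdots$ converge to $t$, and let $U$ be stable. The $R$-chain $(t_k^U)$ converges to some $R$-term $w$, and $t_0^U\leadsto_R w$. We show that $w\leadsto_R t^U$.

Outside the aliens of $t$, the term $w$ agrees with $t$. Let $p$ be an alien position of $t$. It is an alien position of almost all $t_k$. The terms $t_k^U|_p$ then lie in $\{l,r\}$ and converge, so they are eventually equal to $w|_p$.

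If $w|_p=r$, then $t_k|_p\in U$ for almost all $k$. By Lemma 3, some subsequence of these terms is a chain. It converges to $t|_p$, so $t|_p\in U$ by limit-closure and stability. Thus $t^U$ arises from $w$ by replacing some occurrences of $l$ by $r$, and (M) applies. ∎

Lemmas 2–4 also hold with $R$ and $S$ exchanged.

## 5. Convergence: proof of (a)

**Lemma 5.** *Every chain of $R+S$ converges pointwise.*

*Proof.* We show by induction on the length of $q$ that $t_k(q)$ is eventually constant, for all chains $(t_k)$ at once. After dropping finitely many terms, all $t_k$ agree at the proper prefixes of $q$. They all have the same type, and by symmetry we may assume that it is not $S$.

*Case 1: $q=pq'$, where $p$ is an alien position of almost all $t_k$.* Then $p$ is not the root, so $q'$ is shorter than $q$. Suppose $t_k(q)$ is not eventually constant. Then there is a set $X$ of values such that $t_k(q)\in X$ infinitely often and $t_k(q)\notin X$ infinitely often. (Take one value that occurs infinitely often or, if there is none, every second one of the infinitely many values.) Lemma 3 gives a chain of aliens $t_k|_p$ whose values at $q'$ lie alternately inside and outside $X$. This contradicts the induction hypothesis.

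*Case 2: otherwise.* Then no proper prefix of $q$ is an alien position of any $t_k$, and $q$ is non-alien for infinitely many $k$. For each variable $x$,
$$t_k^x(q)=\begin{cases}x&\text{if $q$ is an alien position of }t_k,\\ t_k(q)&\text{otherwise.}\end{cases}$$
This value is eventually constant by Lemmas 1 and 2. If the first alternative occurred infinitely often, we would have $t_k(q)=x$ for almost all of the infinitely many remaining $k$. That cannot hold for two different variables $x$. So eventually $t_k(q)=t_k^x(q)$, and we are done. ∎

It follows that every reduction converges pointwise. Otherwise we could choose $q$ and $\beta_0<\beta_1<\cdots$ with $t_{\beta_k}(q)\ne t_{\beta_{k+1}}(q)$ for all $k$, and these terms form a chain by Lemma 1. This proves the first claim of (a).

Now let the metrics be granular. We must show that pointwise limits of chains are terms. A *switch* is an edge joining an $R$-symbol and an $S$-symbol, in either order. A path is *strict* if all its edges are, and a position is strict if the path to it from the root is.

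For a tree $t$, let $h(t)$ be the supremum of the numbers of switches on finite strict paths from the root. For a term, $h(t)$ is determined by the finite labelled set $P_1(t)$. So on terms $h$ is finite and, by (1), locally constant.

**Lemma 6.** *If $s\leadsto t$, then $h(s)\ge h(t)$.*

*Proof.* First we claim that, in any rule $u\to v$, a variable $y$ with a strict occurrence $p$ in $v$ has a strict occurrence in $u$. Suppose not. Then the tree $w$ defined by $w=u[w/y]$ is a term by (T3): an infinite path either stays eventually in one copy of $u$, or passes a lazy edge in each of infinitely many copies. We have $w\to v[w/y]$, and the subterm of this reduct at $p$ is again $w$. Also $p$ is nonempty, since $v$ is not a variable. Contracting at the root, then at $p$, $pp$, and so on, gives a reduction whose pointwise limit has the infinite strict path $ppp\cdots$. This contradicts convergence of the system that contains the rule.

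Now consider a step $C[u\sigma]\to C[v\sigma]$ and a finite strict path from the root of its result. We find a strict path in $C[u\sigma]$ with the same number of switches.

* If the path does not reach the hole, keep it.
* If it ends at a function symbol of $v$, cut it off at the hole.
* Otherwise it reaches a variable $y$ of $v$. Replace its segment in $v$ by a strict path to $y$ in $u$.

The number of switches is unchanged, because $u$ and $v$ are non-variable terms over the same one of the two signatures. So the preorder $h(s)\ge h(t)$ contains $\to$. It is limit-closed because $h$ is locally constant. ∎

Let $L$ be the set of pointwise limits of chains. Let $t\in L$ be the limit of the chain $(t_k)$, and suppose its root is an $R$-symbol. Then:

1. $t^x$ is a term, since it is the pointwise limit of the convergent $R$-chain $(t_k^x)$.
2. Each alien $t|_p$ lies in $L$, since a subsequence of $(t_k|_p)$ is a chain by Lemma 3.
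3. $h(t)\le h(t_0)<\infty$, by Lemma 6, since each finite path of $t$ occurs in some $t_k$.

The symmetric statements hold if the root is an $S$-symbol.

Suppose that a tree in $L$ has an infinite path with only finitely many lazy edges. By repeated use of statement 2, the subtree just below each switch on this path lies in $L$. If there are finitely many switches, the last such subtree (or the whole tree, if there is no switch) contradicts statement 1. If there are infinitely many, such a subtree beyond the last lazy edge contradicts statement 3.

So by (T3), $L$ consists of terms. By Lemma 5 and (T1) all chains converge, and by Lemma 1 the system $R+S$ is convergent. This proves (a). ∎

## 6. Strong convergence: proofs of (b) and (c)

The term metrics are again arbitrary continuous ones. Call a system *root-terminating* if no reduction has infinitely many root steps.

**Lemma 7.** *A system $Q$ is strongly convergent iff it is convergent and root-terminating.*

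*Proof.* Let $Q^I$ be convergent. In a $Q$-reduction, split each non-idle step into
$$C[u\sigma]\to C[I(v\sigma)]\to C[v\sigma].$$
By induction on the length, this gives a $Q^I$-reduction: at a limit, the part already built converges, and the original terms occur cofinally in it, so they have the same limit. The same reasoning shows that $Q$ is convergent. If a $Q$-reduction had infinitely many root steps, we could cut it at the supremum of the first ω of them. The root of the split reduction would be cofinally $I$ and cofinally not $I$, which is impossible.

Conversely, let $Q$ be convergent and root-terminating. Call a tree *erasable* if it has no infinite run of $I$'s. Erasing all $I$'s defines a pointwise continuous map $e$ on erasable trees. Since $I_1=\mathrm{id}$, weights are constant along a run of $I$'s and are unchanged by erasure. So a tree $s$ is a term iff it is erasable and $e(s)$ is a term.

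Let $(s_\beta)$ be a $Q^I$-reduction of limit length. Then $(e(s_\beta))$ is a $Q$-reduction, in which the steps by $I(x)\to x$ have become idle. It has finitely many root steps, so pass to a tail with none.

Write $s_\beta=I^{n_\beta}(s'_\beta)$, where the root of $s'_\beta$ is not $I$. Each non-idle step now either decreases $n_\beta$ or takes place in an argument of $s'_\beta$. By continuity, $n_\beta$ does not increase at limits either, so it is eventually constant. From then on the root of $s'_\beta$ is fixed, and each of its arguments undergoes a $Q^I$-reduction.

Repeating this reasoning in the arguments, level by level, shows that $(s_\beta)$ converges pointwise to an erasable tree $s$. Since $Q$ is convergent, $e(s)=\lim e(s_\beta)$ is a term. Hence $s$ is a term, and $(s_\beta)$ converges. ∎

**Proof of (b).** By Lemma 7, $R$ and $S$ are convergent and root-terminating, and it suffices to show that $R+S$ is root-terminating. If it is not, Lemma 1 gives root steps $s_k\to t_k$ with $t_k\leadsto s_{k+1}$ for all $k\in\mathbb N$. These terms all have the same type, say $R$. By Lemma 2, each $s_k^x\to_R t_k^x$ is a root step, and $t_k^x\leadsto_R s_{k+1}^x$. By Lemma 1 the latter relations are witnessed by $R$-reductions. Concatenation gives an $R$-reduction with infinitely many root steps, a contradiction. ∎

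**Proof of (c).** Every $R$-reduction is an $(R+S)$-reduction, and a limit of $R$-terms is an $R$-term. So convergence and root termination pass from $R+S$ to $R$, and likewise to $S$. By Lemma 7, so does strong convergence. ∎

Finally, let $R$ and $S$ be strongly convergent with granular metrics. They are convergent by Lemma 7. So $R+S$ is convergent by (a), and strongly convergent by (b). This completes the proof of the theorem.
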